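# Automorphisms of Artin groups of FC-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathrm{Aut}(A)$ is finitely generated for every Artin group $A$ of FC-type with no parabolic subgroup of type $E_6$, $F_4$ or $H_3$. No assumption is made on dimension, connectivity or parity of labels.

For an arbitrary Artin group of FC-type, we exhibit a finitely generated normal subgroup of $\mathrm{Aut}(A)$ whose quotient is controlled by the irreducible spherical parabolic subgroups alone.

Fioravanti's solution of the Twist Conjecture accounts for what is visible in the Coxeter quotient. The remaining automorphisms are studied through actions on trees and retractions of the pure Artin group.

## 1. Introduction

Artin groups are obtained from Coxeter presentations by dropping the relations $s^2=1$. They include free groups, free abelian groups and braid groups, so their automorphism groups include $\mathrm{Aut}(F_n)$ and $\mathrm{GL}_n(\mathbb Z)$. The first question about these automorphism groups is open in general.

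**Problem.** Is $\mathrm{Aut}(A)$ finitely generated for every Artin group $A$?

For Coxeter groups, Fioravanti obtained a positive answer from his proof of the Twist Conjecture [Fio1]. There are two obstacles to transferring it. An automorphism of $A$ need not descend to the Coxeter group, as transvections show. Moreover, many automorphisms descend to the identity.

A positive answer is known for right-angled Artin groups [Lau], for the spherical types $A_n,B_n,D_n$ and the affine types $\widetilde A_n,\widetilde C_n$ [CC, Sor, CaP, PS], and for several families of large type [Cr, Vas, BMV]. Laurence's theorem has been extended to compact special groups [Fio2], and twists of Artin generating sets are studied in [BMMN, JMS].

We treat Artin groups of *FC-type*: those in which generators with pairwise finite labels always generate a finite Coxeter group. This class was introduced by Charney and Davis [CD]. It contains all right-angled, all spherical and all triangle-free Artin groups.

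Let $\mathrm{Aut}^\flat(A)$ be the group of automorphisms that agree with an inner automorphism on the commutator subgroup of each spherical parabolic subgroup.

**Theorem A.** *Let $A$ be an Artin group of FC-type.*

1. *The group $\mathrm{Aut}^\flat(A)$ is finitely generated.*
2. *It is normal in $\mathrm{Aut}(A)$. A finite-index subgroup of the quotient embeds in a finite product of groups $\mathrm{Out}(A_K/Z(A_K))$, where the $A_K\le A$ are irreducible spherical parabolic subgroups.*

The groups in Item (2) are known to be finite outside the six exceptional types (see Appendix A). This gives:

**Corollary B.** *If $A$ is of FC-type and its diagram has no subdiagram of type $E_6$, $F_4$ or $H_3$, then $\mathrm{Aut}(A)$ is finitely generated.*

We do not solve the Problem in full. Nothing is claimed outside FC-type. Within FC-type, the restriction in Corollary B would disappear if $\mathrm{Out}(A_K/Z(A_K))$ were shown to be finite for $E_6,E_7,E_8,F_4,H_3,H_4$, which we do not prove.

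## 2. Terminology and proof overview

Let $(A,S)$ be an Artin system of FC-type, with $S$ finite. Let $W$ be its Coxeter group and $P:=\ker(A\to W)$. Elements of $P$ are *pure*. We write $\mathrm{ad}(g)$ for $x\mapsto gxg^{-1}$, and $G^{(n)}$ for the $n$-th derived subgroup of $G$.

Distinct $s,t\in S$ are *adjacent* if $m_{st}<\infty$; this defines the presentation graph $\Gamma$. They are *Dynkin-adjacent* if $m_{st}\neq2$. Irreducibility and *components* of a subset $X\subseteq S$ refer to Dynkin-adjacency. Let $X^\perp$ be the set of elements of $S\setminus X$ commuting with $X$. Set
$$A_X:=\langle X\rangle,\qquad P_X:=P\cap A_X,\qquad Z_X:=Z(A_X),\qquad \overline A_X:=A_X/Z_X.$$
If $K$ is irreducible spherical with Garside element $\Delta_K$, then $Z_K=\langle z_K\rangle$ with $z_K\in\{\Delta_K,\Delta_K^2\}$ [BS]. If $K$ is irreducible non-spherical, then $Z_K=1$ [God]. We abbreviate $X\cup\{t\}$ and $X\setminus\{t\}$ to $X+t$ and $X-t$.

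We use the following facts.

**(F1)** $A_X$ is the Artin group on $X$, and $A_X\cap A_Y=A_{X\cap Y}$ [vdL]. A parabolic subgroup contained in $A_X$ is parabolic in $A_X$ [BP]. Arbitrary intersections of parabolic subgroups are parabolic [OAI]. Hence every subset has a parabolic closure $\mathrm{Pc}$.

**(F2)** Call $t\in S$ *$X$-admissible* if the component $K$ of $X+t$ containing $t$ is spherical. Then $t$ is adjacent to all of $X-t$, and $\Delta_K^{\pm1}$ conjugates $X$ to a subset of $X+t$. A *ribbon* is a product of elements performing successive moves of this kind. Every element conjugating $A_X$ to $A_Y$ is a ribbon up to an element of $A_X$ [God]. Every element of $W$ conjugating $X$ to $Y$ is the image of a ribbon [Deo].

It follows that the normaliser $N(A_X)$ and centraliser $C(A_X)$ are finitely generated, and that $N(A_X)$ has finite image in $\mathrm{Out}(A_X)$. Also $N(A_X)\le A_L\times A_{L^\perp}$ for every non-spherical component $L$ of $X$.

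**(F3)** $A$ acts on a finite-dimensional CAT(0) cube complex whose point-stabilisers are the spherical parabolic subgroups [CD]. Call an element or subgroup *bounded* if it lies in one of these. Roots of bounded elements are bounded. Finitely many pairwise commuting bounded subgroups generate a bounded subgroup.

**(F4)** Suppose that $S$ is spherical. Then $\mathrm{Pc}(g^n)=\mathrm{Pc}(g)$ for $n\ne0$, and the parabolic closure of a positive element is generated by the letters occurring in it [CGGW]. If $x$, $y$ and $x^{-1}yx$ are positive, then so is $x_1^{-1}yx_1$, where $x_1$ is the greatest common prefix of $x$ and $\Delta_S$ [FG].

**(F5)** If $K$ is irreducible spherical and $|K|\geq2$, then $\overline A_K$ is acylindrically hyperbolic [CW].

**Proof sketch.** We descend along the chain
$$\mathrm{Aut}^\flat(A)\ \ge\ \mathrm{Aut}^{\rm sph}(A)\ \ge\ \mathrm{Aut}^c(A).$$
The middle group consists of the elements of $\mathrm{Aut}^\flat(A)$ that permute the maximal spherical parabolic subgroups. The last consists of the automorphisms that restrict to a conjugation on every spherical parabolic subgroup. Its elements descend to $W$, and we call them *pure* if they induce the identity there.

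**The first step** removes transvections that make a generator unbounded.

**Theorem 2.1.** *$\mathrm{Aut}^\flat(A)$ is generated by $\mathrm{Aut}^{\rm sph}(A)$ and finitely many further elements.*

**The second step** removes transvections by central elements.

**Theorem 2.2.** *$\mathrm{Aut}^{\rm sph}(A)$ is generated by $\mathrm{Aut}^c(A)$ and finitely many further elements.*

**The third step** concerns the automorphisms that $W$ does not detect.

**Theorem 2.3.** *The pure automorphisms lie in a finitely generated subgroup of $\mathrm{Aut}^c(A)$.*

*Proof of Theorem A(1).* It remains to show that $\mathrm{Aut}^c(A)$ has finitely generated image in $\mathrm{Aut}(W)$. Let $\mathrm{Aut}^c(W)$ be the analogous subgroup of $\mathrm{Aut}(W)$. It is finitely generated by the last corollary of [Fio1, Appendix A]. We show that every $\beta\in\mathrm{Aut}^c(W)$ lifts.

The Coxeter generating sets $S$ and $\beta(S)$ are angle-compatible. By [Fio1, Theorem A], they differ by elementary twists and a conjugation. A twist conjugates part of the generating set by a longest element $w_K$. Using $\Delta_K$ instead gives a new Artin generating set [BMMN], whose spherical subsets are conjugates of the old ones. We thus obtain an Artin generating set of $A$ lying over $\beta(S)$, and hence a lift $\varphi\in\mathrm{Aut}(A)$ of $\beta$.

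Up to conjugacy, $\varphi$ maps each spherical $X\subseteq S$ bijectively to a subset of $S$. This bijection is induced by conjugation in $W$, and so also in $A$ by (F2). Therefore $\varphi\in\mathrm{Aut}^c(A)$. ∎

Section 3 constructs the finitely generated groups used in the first and third steps. Section 4 proves Theorem A(2) and Theorem 2.2, and Section 5 proves Theorem 2.1. Sections 6 and 7 prove Theorem 2.3. The strategy of studying a minimal invariant subset in Section 7 is taken from [Fio1]. As there, we produce separating sets by the fixed-point argument of Mihalik and Tschantz [MT].

## 3. Splittings

Fix $E\subseteq S$. A *copy* of $E$ is a set $E'\subseteq S$ with $A_{E'}$ conjugate to $A_E$. All copies have the same non-spherical components, so the difference of two copies is a clique of $\Gamma$. Let $\widehat\Gamma$ be a graph with vertex set $S$ containing $\Gamma$.

**Definition 3.1.** An *$E$-decomposition* of $\widehat\Gamma$ is a family of subsets of $S$, called *blocks*, indexed by the vertices of a finite tree, such that:

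- the blocks containing any given generator form a nonempty subtree;
- every edge of $\widehat\Gamma$ lies in a block, and no block contains another;
- adjacent blocks intersect in a copy of $E$, which we call an *edge set*.

It is *maximal* if no block is disconnected by removing a copy of $E$ contained in it.

A decomposition expresses $A$ as a tree of groups. By Helly's lemma, every clique of $\widehat\Gamma$ lies in a block.

**Lemma 3.2.**

1. *Maximal $E$-decompositions exist.*
2. *If a copy $E'$ of $E$ separates two vertices of a block $B$ in $\widehat\Gamma$, then so does $E'\cap B$.*
3. *The block groups have conjugates $G_1,\dots,G_k\ge A_E$ such that $A$ is the amalgam of the $G_i$ over $A_E$.*

*Proof.* (1) Start with the single block $S$. If a copy $E'\subseteq B$ disconnects $B$, cut $B$ in two along $E'$. Each incident edge set $E''$ stays on one side, since $E''\setminus E'$ is a clique. There are never more than $|S|$ blocks, so the process stops.

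(2) Consider a path between the two vertices that avoids $E'\cap B$. Each excursion outside $B$ starts and ends in a clique $E''\setminus E'$. Short-cutting these gives a path avoiding $E'$.

(3) If $X$ is a copy of $E$ and $t$ is $X$-admissible, then $X+t$ lies in a block. Indeed, the non-spherical components of $X$ lie in all blocks, and the rest of $X+t$ is a clique. If consecutive moves of a ribbon occur in different blocks, then the intermediate copy equals all edge sets between these blocks.

Hence a ribbon can enter and leave a leaf block only through its edge set, and such an excursion can be deleted. So copies of $E$ in the union of the other blocks are conjugate within the group it generates. Now induct on $k$, conjugating the leaf group by an element of that group. ∎

A vertex $v$ is *right-angled* if all its finite labels equal $2$. Such a vertex is conjugate to no other generator, so it belongs to all copies of $E$ or to none.

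**Setup 3.3.** Let $V$ be a possibly empty set of right-angled vertices whose links are copies of $E$. All copies of $E$ then avoid $V$. They are conjugate in $A_{S\setminus V}$, as one sees by killing $V$. Let $\mathcal D$ be an $E$-decomposition of $\Gamma\setminus V$. Let $\mathrm{Aut}(A;\mathcal D)$ be the group of automorphisms restricting to a conjugation on each block group.

By Lemma 3.2, $A$ is the amalgam over $A_E$ of groups $G_i$ and $A_E\times\langle v_j\rangle$, where the $v_j$ are conjugates of the elements of $V$. Let $T_{\mathcal D}$ be the Bass–Serre tree in which the $v_j$ are stable letters.

Set $N:=N(A_E)$ and $N_i:=N\cap G_i$, and use bars for their quotients by $A_E$. No conjugate of $A_E$ is properly contained in $A_E$, so normal forms give
$$\overline N=\overline N_1*\dots*\overline N_k*F(v_1,\dots,v_{|V|}).$$
Let $\mathcal F$ be the group of automorphisms of $\overline N$ that restrict to a conjugation on each $\overline N_i$. The $\overline N_i$ are finitely generated, so $\mathcal F$ is finitely generated, by the Fouxe-Rabinovitch generators [FR]; see also [GL].

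**Proposition 3.4.** *The group $\mathrm{Aut}(A;\mathcal D)$ is finitely generated. Its elements fixing $A_E$ pointwise induce a finite-index subgroup of $\mathcal F$.*

*Proof.* Set $C:=C(A_E)$. The homomorphism $\nu\colon\overline N\to\mathrm{Out}(A_E)$ has finite image, and its kernel is the image of $C$. Let $\mathcal F_0\le\mathcal F$ consist of those $\beta$ with $\nu\beta=\nu$ whose conjugators on the $\overline N_i$ can be chosen in $\ker\nu$. This subgroup has finite index: the first condition defines a finite-index subgroup, within which the $\nu$-values of the conjugators determine the coset of $\mathcal F_0$.

Given $\beta\in\mathcal F_0$, lift its conjugators and the elements $\beta(v_j)$ to $C$. This defines an automorphism of $N$ that fixes $A_E$ pointwise and is a conjugation on each $N_i$. Since $A$ is the amalgam of $N$ with the $G_i$ along the $N_i$, it extends to an element of $\mathrm{Aut}(A;\mathcal D)$.

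Conversely, any $\psi\in\mathrm{Aut}(A;\mathcal D)$ fixes $A_E$ pointwise up to an inner automorphism. Its conjugators $c_i$ on the $G_i$ then lie in $C$, and $\psi$ induces an element of $\mathcal F_0$. If this element is trivial, then $\psi(v_j)\in v_jZ_E$, and $c_i\in C\cap N_i$ whenever $\overline N_i\ne1$. So $\psi$ is a product of automorphisms of three kinds:

- multiplication of one $v_j$ by an element of $Z_E$;
- conjugation of one $G_i$ by an element of $C\cap N_i$;
- conjugation of one $G_i$ with $\overline N_i=1$ by an element of $C$.

The groups $Z_E$, $C\cap N_i$ and $C$ are finitely generated by (F2). ∎

## 4. Semisimple subsets

### 4.1. Invariance

Call $Q\subseteq S$ *semisimple* if it is spherical and has no singleton component. We use the same word for conjugates of $A_Q$.

Suppose that $Q$ is maximal semisimple. Then every $Q$-admissible vertex lies in $Q\cup Q^\perp$. Thus $Q$ is its only copy, $A_Q$ is a maximal semisimple parabolic subgroup, and $N(A_Q)=A_Q\times A_{Q^\perp}$ with $A_{Q^\perp}$ right-angled.

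**Lemma 4.1.** *Let $K$ be irreducible spherical with $|K|\ge2$, and let $Q$ be semisimple.*

1. *Nontrivial normal subgroups of $\overline A_K$ have trivial centraliser.*
2. *Isomorphisms between groups of the form $\overline A_Q$ match their factors $\overline A_K$.*
3. *$\mathrm{Pc}(A_Q^{(n)})=A_Q$ for all $n$.*

*Proof.* Suppose that $x\in A_K$ maps into a finite normal subgroup of $\overline A_K$. Then it commutes with a power of each $s\in K$ modulo $Z_K$, and hence exactly, by comparing exponent sums. By (F4) it normalises each $\langle s\rangle$, so it is central. Thus $\overline A_K$ has no nontrivial finite normal subgroup. Infinite normal subgroups of acylindrically hyperbolic groups have finite centraliser, so (F5) gives (1).

By (1), the factors of $\overline A_Q$ are the minimal nontrivial centralisers of normal subgroups. This gives (2).

Finally, $\mathrm{Pc}(A_K^{(n)})$ is a nontrivial normal parabolic subgroup of $A_K$. It equals $A_K$ because $W_K$ is irreducible. This gives (3). ∎

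**Lemma 4.2.** *For $K$ as above and $\varphi\in\mathrm{Aut}(A)$, the subgroup $\varphi(A_K^{(2)})$ is bounded.*

*Proof.* We first check that $\mathrm{Pc}(y^n)=\mathrm{Pc}(y)$ for all $y\in A$ and $n\neq0$. Assume that $\mathrm{Pc}(y^n)=A_{X_0}\times A_{X_1}$, where $X_1$ collects the non-spherical components. Since $y$ normalises this group, it lies in $A_{X_1}\times A_{X_1^\perp}$. Its second coordinate has a power in $A_{X_0}$, so it lies in $A_{X_0}$ by (F3) and (F4).

Let $R\lhd A_K$ be generated by the roots of central elements. It contains the product of the elements of $K$ in every order [BS]. Hence $A_K/R$ is abelian. Conjugate so that $\mathrm{Pc}(\varphi(z_K))=A_X$. By the first paragraph, $\varphi(R)\le A_X$.

Let $L$ be a non-spherical component of $X$. The projection $z$ of $\varphi(z_K)$ to $A_L$ lies in no proper parabolic subgroup. It is therefore hyperbolic in the amalgam of $A_{L-a}$ and $A_{L-b}$, for non-adjacent $a,b\in L$. The projection of $\varphi([R,R])$ fixes its axis pointwise.

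The pointwise stabiliser of this axis is a proper parabolic subgroup normalised by $z$. It is spherical, since otherwise (F2) would put $z$ in a proper parabolic subgroup of $A_L$. Thus $\varphi([R,R])$ is bounded. ∎

*Proof of Theorem A(2).* Let $G$ be a maximal semisimple parabolic subgroup and $\varphi\in\mathrm{Aut}(A)$. By Lemma 4.2 and (F3), $\varphi(G^{(2)})$ is bounded. Hence $\varphi(G^{(3)})$ lies in a maximal semisimple parabolic subgroup $G_1$. Likewise $\varphi^{-1}(G_1^{(3)})$ lies in one, say $G_2$.

Then $G^{(6)}\le G_2$, so $G=G_2$ by Lemma 4.1(3). It follows that $G_1^{(6)}\le\varphi(G^{(3)})\le G_1$. Therefore $G_1=\mathrm{Pc}(\varphi(G^{(3)}))$ and, by symmetry, $\varphi(N(G))=N(G_1)$.

Now $N(A_Q)$ modulo its centre is $\overline A_Q\times\overline A_{Q^\perp}$. The second factor is torsion-free and centreless. Each factor $\overline A_K$ of the first contains torsion. By Lemma 4.1(1), $\overline A_Q$ is the double centraliser of the set of torsion elements.

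So $\mathrm{Aut}(A)$ permutes the conjugacy classes of maximal semisimple parabolic subgroups, together with their factors $\overline A_K$. A finite-index normal subgroup fixes all of these and maps to $\prod\mathrm{Out}(\overline A_K)$. An automorphism $\varphi$ lies in the kernel exactly when, for each maximal semisimple $Q$ and up to an inner automorphism,
$$\varphi(x)\in x\,Z_{Q\cup Q^\perp}\quad\text{for all }x\in A_Q.\tag{4.1}$$
This kernel is normal in $\mathrm{Aut}(A)$.

Condition (4.1) makes $\varphi$ the identity on $[A_Q,A_Q]$. The converse holds because the commutator subgroup of $\overline A_Q$ has trivial centraliser. So the kernel is $\mathrm{Aut}^\flat(A)$. ∎

### 4.2. Central transvections

*Proof of Theorem 2.2.* Let $C$ range over the maximal spherical subsets of $S$. Each $A_C$ is self-normalising. Starting with $H=\mathrm{Aut}^{\rm sph}(A)$, we repeatedly pass to finite-index subgroups.

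First arrange that $H$ preserves the conjugacy class of each $A_C$, and each factor $\overline A_K$ of $\overline A_C$. An element of $H$ preserving $A_C$ agrees on $[A_K,A_K]$ with some $\mathrm{ad}(c)$. By Lemma 4.1, $c$ normalises $A_K$ and the two maps agree on $\overline A_K$. By (F2), we can therefore arrange that $H$ acts on each $\overline A_C$ by inner automorphisms.

Each $\varphi\in H$ then induces, up to conjugacy, a unique automorphism of $A_C$ of the form
$$\alpha_C(x)=x\,\chi_C(x),\qquad\chi_C\in\mathrm{Hom}(A_C,Z_C).$$
The map $\varphi\mapsto(\alpha_C)_C$ is a homomorphism, with kernel contained in $\mathrm{Aut}^c(A)$.

Let $X=C\cap C'$. By (F1), $\varphi(A_X)$ is parabolic. So $\alpha_C(A_X)$ is a parabolic subgroup equal to $A_X$ modulo $Z_C$. If $K$ is a non-singleton component of $C$ and $s\in K$, then $\mathrm{Pc}(sz_K^n)=\mathrm{Pc}(z_K^n)=A_K$ for $n\ne0$, by (F4). Hence $\alpha_C(A_X)$ can differ from $A_X$ only in the singleton components of $C$. This leaves finitely many possibilities, so we can arrange that $\alpha_C(A_X)=A_X$ always.

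The restrictions of $\alpha_C$ and $\alpha_{C'}$ to $A_X$ differ by conjugation by an element of $N(A_X)$. Both are trivial modulo $Z_X$, and such automorphisms inject into $\mathrm{Out}(A_X)$. By (F2), their difference takes finitely many values. So we can arrange that they always agree.

Let $\Lambda$ be the finitely generated free abelian group of all tuples $(\chi_C)$ that agree on intersections. Composition makes $\mathbb Z\oplus\Lambda$ an order in a finite-dimensional rational algebra. Its units of the form $1+\chi$ form a finitely generated group [BH]. Each defines an element of $\mathrm{Aut}^{\rm sph}(A)$ by $s\mapsto s\chi_C(s)$, for $s\in C$. Every element of $H$ differs from one of these by an element of $\mathrm{Aut}^c(A)$. ∎

## 5. Free vertices

### 5.1. Invariance of links

A right-angled vertex $v$ has centraliser $\langle v\rangle\times A_{\mathrm{lk}\,v}$. We call $v$ *free* if some $t\notin\mathrm{lk}\,v+v$ is $(\mathrm{lk}\,v)$-admissible. Such a $t$ is adjacent to all of $\mathrm{lk}\,v$ and not to $v$. This has two consequences.

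- For maximal semisimple $Q$, no singleton component of $Q^\perp$ is free, since $t$ would lie in $Q^\perp$. By (4.1), each $\varphi\in\mathrm{Aut}^\flat(A)$ therefore maps $A_Q$ into a conjugate of some $A_X$, where $X$ is a clique without free vertices.
- For right-angled $u$, no singleton component of $\mathrm{lk}\,u$ is free, since $t$ would lie in $\mathrm{lk}\,u$.

Let $v$ be free, and let $K$ be the component of $t$ in $\mathrm{lk}\,v+t$. The group $F_v:=\langle v,z_K\rangle$ centralises $A_{\mathrm{lk}\,v}$. By Britton's lemma, $[v,z_K]$ is hyperbolic in the tree $T_v$ of the HNN splitting with stable letter $v$. We claim that
$$C([F_v,F_v])\le A_{\mathrm{lk}\,v}.\tag{5.1}$$

If an element $y$ of this centraliser were hyperbolic in $T_v$, all $F_v$-conjugates of $[v,z_K]$ would share its axis. This line would be $F_v$-invariant, and so be the axis of $v$. Then $z_K^2$ would fix it, although $z_K^2\notin A_{\mathrm{lk}\,v}$. Thus $y$ is elliptic and fixes the axis of $[v,z_K]$. The edges of this axis have stabiliser $A_{\mathrm{lk}\,v}$, which proves (5.1).

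Call $x\in A$ *loose* if there is a homomorphism $\tau\colon C(x)\to\mathbb Z$ whose kernel is centralised by an element not commuting with $x$. Automorphisms preserve this property.

**Lemma 5.1.** *Unbounded elements are loose. Right-angled vertices that are not free are not loose.*

*Proof.* Let $\mathrm{Pc}(x)=A_X$ with $a,b\in X$ non-adjacent. Then $x$ is hyperbolic in the amalgam of $A_{S-a}$ and $A_{S-b}$. Let $\tau$ measure translation along its axis. Up to conjugacy, the pointwise stabiliser of the axis is some $A_Y$. Since $x\notin A_Y$ normalises it, there is a $Y$-admissible $t\notin Y$. The associated element $z_K$ centralises $A_Y$. It is elliptic and does not fix the axis, so it does not commute with $x$.

Now let $v$ be right-angled and not free, and let $y$ centralise $\ker\tau$. We may assume $\tau(v)\ne0$. If $\tau$ kills $\mathrm{lk}\,v$, then $y\in N(A_{\mathrm{lk}\,v})=C(v)$. Otherwise $y$ centralises some $u^av^b$ with $u\in\mathrm{lk}\,v$ and $ab\neq0$. It then normalises $\langle u,v\rangle$, and so permutes $u$ and $v$ by (F2). These are not conjugate, so $y\in C(v)$. ∎

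For the link $E$ of a free vertex, let $V_E$ be the set of free vertices whose links are copies of $E$. Choose a maximal $E$-decomposition $\mathcal D_E$ of $\Gamma\setminus V_E$, and let $T_E$ be the tree from Setup 3.3.

**Lemma 5.2.** *Let $\varphi\in\mathrm{Aut}^\flat(A)$ and $s\in S$. If $\varphi(s)$ is hyperbolic in $T_E$, then $s$ is free and $\varphi(A_{\mathrm{lk}\,s})$ is conjugate into $A_E$.*

*Proof.* Let $\ell$ be the axis and take $v\in V_E$. A conjugate of $F_v$ centralises the pointwise stabiliser of $\ell$. The element $[v,z_K]$ is hyperbolic in $T_v$, and hence in $T_E$. So this conjugate does not act on $\ell$ by translations. It therefore contains an element $y$ not commuting with $\varphi(s)$.

Thus $s$ is loose. Vertices that are not right-angled lie in semisimple sets, whose images are elliptic in $T_E$ by the first observation above. So $s$ is free, by Lemma 5.1.

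Suppose that $\varphi(u)$ translates $\ell$ nontrivially for some $u\in\mathrm{lk}\,s$. Then $\varphi(F_s)$ acts on $\ell$ by translations, so $y$ centralises $\varphi([F_s,F_s])$. By (5.1), $y$ commutes with $\varphi(s)$, a contradiction. Hence $\varphi(A_{\mathrm{lk}\,s})$ fixes $\ell$. ∎

**Corollary 5.3.** *$\mathrm{Aut}^\flat(A)$ permutes the conjugacy classes of the groups $A_{\mathrm{lk}\,v}$ with $v$ free.*

*Proof.* If a free vertex $v'$ has nonzero exponent sum in $\varphi(s)$, then $\varphi(s)$ is hyperbolic in $T_{\mathrm{lk}\,v'}$, so $s$ is free. The square matrix of these exponent sums, indexed by free vertices, is therefore invertible. Hence there is a permutation $\sigma$ of the free vertices such that each $\varphi(A_{\mathrm{lk}\,v})$ is conjugate into $A_{\mathrm{lk}\,\sigma(v)}$.

Let $\sigma'$ be such a permutation for $\varphi^{-1}$. Ranks of links cannot decrease along the cycles of $\sigma'\sigma$, so all these inclusions are equalities. ∎

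### 5.2. Proof of Theorem 2.1

List the links of free vertices, up to copies, as $E_1,\dots,E_r$ in order of non-decreasing cardinality. Let $H_0\le\mathrm{Aut}^\flat(A)$ be the finite-index subgroup preserving the conjugacy class of each $A_{E_i}$. Let $H_j\le H_0$ be the subgroup that also preserves the conjugacy class of $C(v)$ for all $v\in V_{E_1}\cup\dots\cup V_{E_j}$.

Elements of $H_r$ send every generator to a bounded element. For free $v$, this is because the centre of $C(v)$ is bounded. For the other generators it follows from (4.1) and Lemma 5.1. By (4.1) and (F3), they send all spherical parabolic subgroups to bounded subgroups. So $H_r\le\mathrm{Aut}^{\rm sph}(A)$.

Fix $j\geq1$, set $E:=E_j$, and let $\Psi:=H_0\cap\mathrm{Aut}(A;\mathcal D_E)$. By Proposition 3.4, $\Psi$ is a finitely generated subgroup of $H_{j-1}$. It suffices to show that there are finitely many double cosets $\Psi\backslash H_{j-1}/H_j$. Let $\varphi\in H_{j-1}$. We may assume that it preserves $A_E$, so that it induces $\overline\varphi\in\mathrm{Aut}(\overline N)$.

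**Claim.** *$\overline\varphi$ permutes the conjugacy classes of the nontrivial $\overline N_i$.*

*Proof of claim.* Let $A$ act on $T_E$ through $\varphi$. Suppose that some $s\notin V_E$ is hyperbolic. By Lemma 5.2, $s\in V_{E_i}$ with $i<j$. Then $\varphi(s)$ is conjugate into the centre of $C(s)$. By the second observation in Section 5.1, this centre lies in a block group, a contradiction.

So all generators outside $V_E$ are elliptic. Adjacent ones have a common fixed point, since they commute or lie in a semisimple set.

Let $B$ be a block, let $X\subseteq B$ be a copy of $E$, and let $t\in B\setminus X$ be $X$-admissible. By Helly's lemma, $A_{X+t}$ fixes a vertex. This vertex is unique because $A_X$ is an edge-stabiliser.

It is also independent of $t$. Otherwise, take an edge between the vertices associated to $t$ and $t'$. Its stabiliser is $A_X$. Adjacent generators in $B\setminus X$ have their fixed sets on the same side of it. So $X$ disconnects $B$, contradicting maximality.

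Consequently, all moves of all ribbons starting at $X$ within $B$ fix one vertex. By (F2), $N_{A_B}(A_X)$ is elliptic. Thus $\overline\varphi$ maps each $\overline N_i$ into a conjugate of some $\overline N_l$. The same holds for $\overline\varphi^{-1}$, and free factors are malnormal. ∎

Let $\mathcal G$ be the group of automorphisms of $\overline N$ that fix the stable letters and permute the subgroups $\overline N_i$. By the claim, $\overline\varphi\in\mathcal F\mathcal G$. If $\overline\varphi\in\mathcal G$, then $\varphi$ preserves the centraliser of each stable letter, so $\varphi\in H_j$. By Proposition 3.4, $\Psi$ realises a finite-index subgroup of $\mathcal F$. Hence there are finitely many double cosets. ∎

## 6. Retractions

### 6.1. Generalities

A word $s_1^{\pm1}\cdots s_n^{\pm1}$ *crosses* the reflections $s_1\cdots s_i\cdots s_1\in W$. Half the signed number of crossings of a reflection $r$ defines a homomorphism $\lambda_r\colon P\to\mathbb Z$. Conjugation in $A$ permutes the $\lambda_r$ as it permutes reflections. We have $\lambda_r(P_X)=0$ if $r\notin W_X$, and $\lambda_r(\Delta_K^2)=1$ if $r\in W_K$.

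Let $\tilde w$ denote the positive lift of $w\in W$. By Reidemeister–Schreier rewriting, a pure word is a product of elements $\mu^{\pm1}$. Here $\mu=\tilde ws^2\tilde w^{-1}$ with $|ws|>|w|$, and the word crosses the reflection $wsw^{-1}$ of $\mu$.

If this reflection lies in $W_X$, then $\mu\in P_X$. Indeed, write $w=w_1w_2$ with $w_2$ shortest in $W_Xw$. Then $w_2s=tw_2$ for some $t\in X$, and this identity lifts to $A$.

Let $M_X\le P$ be generated by the elements $gs^2g^{-1}$ whose reflection lies outside $W_X$. The retraction $P\to P_X$ of [GP, BP] erases the letters crossing such reflections, so it kills $M_X$. Therefore $PA_X=M_X\rtimes A_X$. Let
$$\pi_X\colon PA_X\to A_X$$
be the projection. Evaluating on the elements $\mu$ gives $\pi_X\pi_Y=\pi_{X\cap Y}$ on $P$.

**Lemma 6.1.** *Let $p\in P$.*

1. *If $p$ normalises $A_X$, then $\pi_X(p)^{-1}p$ centralises it. In particular, $p$ normalises $A_L$ for every component $L$ of $X$.*
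2. *If $L$ is irreducible, $a\in L$, and $p\in P_{S-a}$ normalises $A_L$, then $p\in A_{(L-a)\cup L^\perp}$.*
3. *If $p$ commutes with $u\in S\setminus X$, then $\pi_X(p)\in A_{X\cap\mathrm{lk}\,u}$.*
4. *If $p\in P_{X+t}$ centralises $A_X$, then $p$ is a product of pure elements of $Z_X$ and $Z_{X+t}$.*

*Proof.* (1) This follows from the semidirect product decomposition.

(2) First let $L=\{a\}$, so that $p=\pi_{S-a}(apa^{-1})$. For a reflection $r\in W_{S-a}$, we have $ara\in W_{S-a}$ only if $r\in W_{a^\perp}$. Writing $p$ in terms of the $\mu$ gives $p\in A_{a^\perp}$.

In general, $\pi_L(p)\in A_{L-a}$, and $c:=\pi_L(p)^{-1}p\in P_{S-a}$ centralises $L$. By the first case, $c\in P_{S-b}$ for every Dynkin-neighbour $b$ of $a$. Continuing through $L$ gives $c\in A_{L^\perp}$.

(3) By (F2), some word for $p$ crosses only reflections $r$ with $\langle r,u\rangle\le W$ finite. The group $W_{X+u}$ is an amalgam over $W_{X\cap\mathrm{lk}\,u}$. So if such an $r$ lies in $W_X$, it lies in $W_{X\cap\mathrm{lk}\,u}$.

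(4) We may assume $t\notin X$. By (F2), $p\in A_X\Delta_K^n$, where $K$ is the component of $t$ in $X+t$, and $n=0$ unless $K$ is spherical. Purity makes $n$ even, so $\Delta_K^n\in Z_{X+t}$. ∎

### 6.2. Two rigidity lemmas

The first lemma does for us what markings and hierarchies do in [Fio1].

**Lemma 6.2.** *Let $L$ be irreducible spherical and $Y:=S\setminus(L\cup L^\perp)$. There is a homomorphism $\theta\colon P\to\mathbb Z$ with $\theta(\Delta_L^2)=1$ that vanishes on $P\cap C(u)$ for all $u\in Y$.*

*Proof.* Choose a reflection $r$ whose positive root $\beta$ has support $L$, and set
$$\theta:=\sum_{w\in W_Y}(-1)^{|w|}\lambda_{wrw^{-1}}.$$
The root $\beta$ pairs negatively with every simple root of $Y$. So for $w\neq1$, the root $w\beta$ is positive and its support meets $Y$. The reflections in the sum are therefore distinct, and only $r$ lies in $W_L$. Hence the sum is finite on each element of $P$, and $\theta(\Delta_L^2)=1$. Finally, $\theta(upu^{-1})=-\theta(p)$ for $u\in Y$. ∎

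**Lemma 6.3.** *Let $L,M$ be irreducible with $L\not\subseteq M$, and let $t\in M\setminus L$ be Dynkin-adjacent to $L$. If $p\in P$ normalises $A_L$ and $A_M$, then it normalises $A_{(L\cup M)-t}$.*

*Proof.* By Lemma 6.1(1), we may assume $S=L\cup M$. Set $J:=L\cup L^\perp$. It suffices to show that $p\in A_JZ_S$.

If $L$ is non-spherical, this is (F2). If $M$ is non-spherical, then $p\in A_{M\cup M^\perp}$. This set omits a vertex of $L$, so Lemma 6.1(2) applies.

If $L$ and $M$ are spherical and $S$ is not, choose non-adjacent $a\in L$ and $b\in M$. In the amalgam of $A_{S-a}$ and $A_{S-b}$, the base edge is the bridge between the fixed sets of $A_L$ and $A_M$. So $p$ fixes it, and Lemma 6.1(2) applies again.

Assume from now on that $S$ is spherical, with longest element $w_S$.

**Claim.** *If $w^{-1}W_Lw$ and $w^{-1}W_Mw$ are standard parabolic subgroups, then $w\in W_J\cup W_Jw_S$.*

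*Proof of claim.* Let $\omega_s$ be the fundamental weights. Let $\mathrm{pr}_L$ and $\mathrm{pr}_M$ be the orthogonal projections to the fixed spaces of $W_L$ and $W_M$.

For $s\in L$, the vector $\omega_s-\mathrm{pr}_L\,\omega_s$ is a strictly positive combination of the simple roots of $L$. So $\mathrm{pr}_L\,\omega_s$ is a strictly positive combination of the $\omega_u$ with $u\notin J$. The same reasoning applies to $M$. Since $S=L\cup M$, the operator $\mathrm{pr}_L\mathrm{pr}_M$ sends every $\omega_s$ with $s\notin L$ to a strictly positive combination of the $\omega_u$ with $u\notin J$.

By Perron–Frobenius, its top eigenspace is a line. This line is spanned by a vector $\xi$ in the closed fundamental chamber, with stabiliser $W_J$. The conjugated pair similarly yields $\xi'$ in the closed chamber, with $w\xi'\in\mathbb R\xi$. According to the sign, $w$ or $ww_S$ fixes $\xi$. ∎

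Multiplying by a power of $\Delta_S^2$, make $p$ positive. Let $p_1$ be its greatest common prefix with $\Delta_S$. By (F4), applied to $z_L$ and $z_M$, the groups $p_1^{-1}A_Lp_1$ and $p_1^{-1}A_Mp_1$ are standard. The claim gives $p_1\in A_J\cup A_J\Delta_S$.

Repeat with $p_1^{-1}p$ and the conjugated pair. By induction on length, $p\in A_J\Delta_S^n$, and purity makes $n$ even. ∎

## 7. Pure automorphisms

### 7.1. Cliques and boundaries

Let $\varphi$ be pure. A *conjugator* for $X\subseteq S$ is an element $c\in P$ with $\varphi=\mathrm{ad}(c)$ on $X$. Requiring $c$ to be pure is harmless, since $C_A(X)\to C_W(X)$ is onto by (F2). Let $\widehat\Gamma=\widehat\Gamma(\varphi)\supseteq\Gamma$ be the graph whose edges are the pairs admitting a conjugator. To *normalise* $\varphi$ is to compose it with conjugation by a pure element.

Since $\varphi$ preserves $M_X$, it induces a pure automorphism $\varphi_X:=\pi_X\circ\varphi$ of $A_X$, for every $X\subseteq S$. Call $X$ *invariant* if $\varphi(A_X)\le A_X$ after normalising. Equality then holds, because the restriction is $\varphi_X$. If $\varphi(A_X)$ is parabolic, then $X$ is invariant: by (F2), parabolic subgroups with the same image in $W$ are conjugate under $P$.

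For $Y\subseteq S\setminus X$, let $\partial_XY$ be the set of vertices of $X$ with a $\widehat\Gamma$-neighbour in $Y$.

**Lemma 7.1.** *Let $Y\subseteq S\setminus X$ be connected in $\widehat\Gamma$, and set $D:=\partial_XY$. The coset $\pi_X(c)A_D$ is the same for all conjugators $c$ of vertices of $Y$. Moreover, $\varphi_X(A_D)=\pi_X(c)A_D\pi_X(c)^{-1}$.*

*Proof.* For a single vertex, the coset is well defined by Lemma 6.1(3). Vertices adjacent in $\widehat\Gamma$ share a conjugator, so the coset is constant on $Y$. Each $t\in D$ shares a conjugator with a vertex of $Y$, so $\varphi_X(t)$ stabilises the coset. This gives one inclusion, and hence equality. ∎

**Lemma 7.2.** *If $X$ is a clique of $\widehat\Gamma$, then $\varphi_X$ is inner.*

*Proof.* Induct on $|X|$. We may assume that $X=S$ and that it contains vertices $a,b$ that are not adjacent in $\Gamma$. Set $E:=S\setminus\{a,b\}$, and normalise so that $\varphi$ fixes $a$ and $b$.

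In the amalgam of $A_{E+a}$ and $A_{E+b}$, each $\varphi(t)$ with $t\in E$ shares a fixed point with $a$ and one with $b$. So it fixes the base edge, and $\varphi$ preserves $A_E$. By induction and Lemma 6.1(1) and (4), the sets $E+a$ and $E+b$ have conjugators $p_a,p_b\in P_E$. By Lemma 6.1(2), $p_a\in A_{a^\perp}$ and $p_b\in A_{b^\perp}$. Also $p_b^{-1}p_a\in Z_E$.

Let $L$ be a component of $E$. If $L$ commutes with $a$ or $b$, we can change $p_a$ or $p_b$ by a central element so that their $L$-coordinates agree. Otherwise $\lambda_r(p_a)=\lambda_r(p_b)=0$ for a reflection $r$ with support $L$, so these coordinates already agree. Thus we can take $p_a=p_b$. ∎

### 7.2. Proof of Theorem 2.3

Let $\mathcal T\le\mathrm{Aut}^c(A)$ be generated by the groups $\mathrm{Aut}(A;\mathcal D)$, for all $E\subseteq S$ and all $E$-decompositions $\mathcal D$ of $\Gamma$. It is finitely generated by Proposition 3.4. We show that it contains every pure automorphism.

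Otherwise, consider the pure $\varphi\notin\mathcal T$ for which $\widehat\Gamma$ has the most edges. By Lemma 7.2, the invariant set $S$ is not a clique of $\widehat\Gamma$. Choose such a $\varphi$ and an invariant non-clique $\Omega\subseteq S$ with $|\Omega|$ as small as possible. From now on, adjacency, cliques and connectedness refer to $\widehat\Gamma$. Normalise so that $\varphi(A_\Omega)=A_\Omega$.

Proper invariant subsets of $\Omega$ are cliques. By Lemma 7.2, they have conjugators in $P_\Omega$.

Call $\psi\in\mathcal T$ *allowed* if it is pure and $\widehat\Gamma(\psi)\supseteq\widehat\Gamma$. Then $\psi^{-1}\varphi\notin\mathcal T$ has the same graph as $\varphi$. We reach a contradiction if $\psi^{-1}\varphi$ is trivial on $\Omega$, or if it has a smaller invariant non-clique.

Say that $\Omega$ is *split* if it is a union of two proper subsets $V,V'$ such that, after normalising, $\varphi$ preserves both $A_V$ and $A_{V'}$.

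**Case 1. $\Omega$ is not split.**

Let $E$ be a set of least cardinality disconnecting $\Omega$. Working in $A_\Omega$, take a maximal $E$-decomposition of the graph induced on $\Omega$. It has at least two blocks. Let $T$ be its Bass–Serre tree, and let $x_B$ be the unique vertex fixed by the block group $A_B$.

*Blocks are invariant.* Suppose that $\varphi(A_B)$ is not elliptic in $T$. Then some edge $e$ separates the fixed sets of the images of two vertices of $B$. The set $E'$ of vertices of $\Omega$ whose images fix $e$ separates these two vertices in $\Omega$.

The group $W_{E'}$ is conjugate into $W_E$. By minimality of $|E|$, the set $E'$ is therefore a copy of $E$. By Lemma 3.2(2) and minimality again, $E'\subseteq B$. This contradicts maximality of the decomposition.

The same argument applies to $\varphi^{-1}$, so $\varphi$ permutes the vertex-stabilisers. Thus each block $B$ is invariant and has a conjugator $c_B\in P_\Omega$.

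Let $U$ be the set of vertices of $S\setminus\Omega$ adjacent to all of $\Omega$.

*Every $u\in U$ commutes with $\Omega$.* The sets $B+u$ give a splitting of $A_{\Omega+u}$ whose tree contains $T$. By Helly's lemma, $u^*:=\varphi_{\Omega+u}(u)$ shares a fixed point with each $\varphi(A_B)$. It therefore fixes the bridges between their fixed sets, and in particular every vertex $c_Bx_B$.

So $\mathrm{ad}(c_B^{-1})\varphi_{\Omega+u}$ preserves $A_{B+u}$ and fixes $B$. By Lemmas 7.2 and 6.1(4), it acts there as conjugation by a pure element of $Z_B$. Adjusting $c_B$, we get $u^*=c_Buc_B^{-1}$ for all $B$. After normalising, Lemma 6.1(2) puts all $c_B$ in $A_X$, where $X:=\Omega\cap u^\perp$. Hence $X$ is invariant.

If $X\ne\Omega$, then $X$ is a clique and lies in a block $B_0$. For any other block $B$, the non-clique $B_0\cup B$ is then invariant, so it equals $\Omega$. As $\mathrm{ad}(c_B^{-1})\varphi$ preserves $A_{B_0}$ and $A_B$, the set $\Omega$ is split. This contradiction shows that $X=\Omega$.

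*Extending to $A$.* Let $Y$ be a connected component of $\widehat\Gamma\setminus(\Omega\cup U)$. By Lemma 7.1, $\partial_\Omega Y$ is invariant.

Suppose that it equals $\Omega$, and take a minimal connected subset of $Y$ with this boundary. It has at least two vertices, so it has the form $Y_1+u$ with $Y_1$ connected and adjacent to $u$. Apply Lemma 7.1 to a conjugator of an edge from $u$ to $Y_1$. It shows that $\partial_\Omega Y_1$ and $\partial_\Omega\{u\}$ split $\Omega$, a contradiction.

So $\partial_\Omega Y$ is a clique, and we assign $Y$ to a block containing it. Let $B^+$ be the union of $B$, $U$ and the sets $Y$ assigned to $B$. The $B^+$ form an $(E\cup U)$-decomposition of $\widehat\Gamma$. Since $U$ commutes with $\Omega$, the maps $\mathrm{ad}(c_B)$ on the $A_{B^+}$ define an endomorphism $\psi$ of $A$.

Construct $\psi'$ from $\varphi^{-1}$ in the same way. Both $\psi\psi'$ and $\psi'\psi$ act on each $A_{B^+}$ as conjugation by an element of $C_{A_\Omega}(A_B)=Z_B$. They are therefore automorphisms. So $\psi$ is an allowed automorphism agreeing with $\varphi$ on $\Omega$, a contradiction.

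**Case 2. $\Omega$ is split.**

Choose $V,V'$ with $|V|+|V'|$ maximal, and set $E:=V\cap V'$. By Lemma 6.1(1), we can normalise further so that $\varphi$ fixes $E$. Then $V$ and $V'$ have conjugators $g^{-1}\in P_V$ and $g'\in P_{V'}$, both centralising $E$.

For $t\in V\setminus E$, we have $\pi_{V'}(g)\in A_E$. So Lemma 7.1 shows that $\varphi$ preserves the group generated by $\partial_{V'}\{t\}$. By maximality, $\partial_{V'}\{t\}$ is $E$ or $V'$. The same holds with $V$ and $V'$ exchanged. A single edge between $V\setminus E$ and $V'\setminus E$ would thus make $\Omega$ a clique, so there is none.

If $g$ normalises $A_X$ with $E\subsetneq X\subseteq V$, then $X\cup V'$ is an invariant non-clique. Hence:
$$g\text{ normalises no }A_X\text{ with }E\subsetneq X\subsetneq V.\tag{$*$}$$
Normalise again, so that $\varphi$ is the identity on $V$ and is $\mathrm{ad}(gg')$ on $V'$. By symmetry, two subcases remain.

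*Case 2a. $V=E+t$ and $V'=E+t'$.*

By Lemma 6.1(4), we can normalise so that $\varphi$ fixes $V$ and $t'$ has a conjugator $\gamma\in Z_E$. Write $\gamma=\prod\gamma_L$ over the spherical components $L$ of $E$. Factors commuting with $t'$ can be dropped, and those commuting with $t$ can be normalised away.

For a remaining factor $\gamma_L\neq1$, let $\theta$ be as in Lemma 6.2. Its value on conjugators of vertices is constant on each connected component of $\widehat\Gamma\setminus(L\cup L^\perp)$. It is $0$ at $t$. At $t'$ it is $\theta(\gamma)=\theta(\gamma_L)\ne0$, since $r$ is the only reflection in the definition of $\theta$ that lies in $W_E$.

So $t$ and $t'$ lie in different components. Conjugating the component of $t'$ by $\gamma_L$ defines an allowed automorphism that fixes $V$. The product of these automorphisms agrees with $\varphi$ on $\Omega$, a contradiction.

*Case 2b. $|V\setminus E|\ge2$.*

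By $(*)$, the set $V\setminus E$ lies in a single component $K$ of $V$. The other coordinates of $g$ are central in $A_V$, so we may assume that $g$ was chosen in $P_K$.

**Claim.** *The set $E\cup K^\perp$ separates $V\setminus E$ from $V'\setminus E$.*

*Proof of claim.* Otherwise take a shortest path $u_0,\dots,u_n,t$ from $V'\setminus E$ to $V\setminus E$ avoiding this set. We have $n\ge1$. Set $u:=u_n$ and $Y:=\{u_0,\dots,u_{n-1}\}$, so that $\partial_VY=E$. We show that $u\in K^\perp$, which is absurd.

Let $c$ be a conjugator for $\{u_{n-1},u\}$. Set $p:=\pi_V(c)$ and $D:=\partial_V\{u\}$. By Lemma 7.1, $p\in gA_E$ and $p$ normalises $A_D$. Let $M$ be the component of $D$ containing $t$. Then $g$ normalises $A_{E\cup M}$, so $V\setminus E\subseteq M$ by $(*)$.

Let $L\subseteq K$ be a component of $E$. It is Dynkin-adjacent to some $t_1\in V\setminus E$. If $L\not\subseteq D$, then Lemma 6.3, applied to $p$, shows that $g$ normalises $A_{V-t_1}$. This contradicts $(*)$. So $K\subseteq D$, and $K+u$ is a clique.

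By Lemmas 7.2 and 6.1(4), $\varphi_{K+u}=\mathrm{ad}(\zeta)$ for a pure $\zeta\in Z_K$. Now apply Lemma 7.1 to $K+u$ and $Y$, with the conjugator $gg'$ of $u_0$. The boundary is $(E\cap K)+u$, and $\pi_{K+u}(gg')\in gA_{E\cap K}$. So $\zeta^{-1}g\in P_K$ normalises $A_{(E\cap K)+u}$.

Let $M'$ be the component of $u$ in $(E\cap K)+u$. Lemma 6.1(2) gives
$$\zeta^{-1}g\in A_J,\qquad J:=(M'-u)\cup(M'^\perp\cap K)\supseteq E\cap K.$$
Thus $g$ normalises $A_X$ whenever $E\cup J\subseteq X\subseteq V$. By $(*)$ and $|V\setminus E|\geq2$, we get $J=K$. Since $K$ is irreducible and not contained in $E$, it follows that $M'=\{u\}$ and $u\in K^\perp$. ∎

The element $g$ centralises $E\cup K^\perp$. Let $\psi$ conjugate by $g$ the connected component of $\widehat\Gamma\setminus(E\cup K^\perp)$ containing $V'\setminus E$, and fix all other generators. By the claim, $\psi$ is an allowed automorphism fixing $V$.

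Now $\psi^{-1}\varphi$ is the identity on $V$ and is $\mathrm{ad}(g')$ on $V'$. So for $t\in V\setminus E$, the set $V'+t$ is an invariant non-clique smaller than $\Omega$. This last contradiction proves Theorem 2.3, and with it Theorem A. ∎

## Appendix A. The classical spherical types

*Proof of Corollary B.* Every irreducible spherical $K\subseteq S$ has type $A_n$, $B_n$, $D_n$ or $I_2(m)$. By Theorem A, it suffices to check that $\mathrm{Out}(\overline A_K)$ is finite in each case.

In rank two, $\overline A_K$ is $\mathbb Z/2*\mathbb Z/m$ for odd $m$ and $\mathbb Z*\mathbb Z/(m/2)$ for even $m$. Both have finite outer automorphism group. For $A_n$ and $B_n$ with $n\ge3$, finiteness is proved in [CC].

For $D_n$, the group $\mathrm{Out}(A_K)$ is finite by [Sor] for $n=4$, by [PS] for $n=5$, and by [CaP] for $n\ge6$. The exponent sum is injective on $Z_K$. Hence the class of the central extension $A_K\to\overline A_K$ lies in the finite torsion subgroup of $H^2(\overline A_K;\mathbb Z)$. So a finite-index subgroup of $\mathrm{Aut}(\overline A_K)$ lifts to $A_K$, and $\mathrm{Out}(\overline A_K)$ is finite. ∎
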